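\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Lie groups whose isometries are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kivioja and Le Donne proved that isometries between connected nilpotent Lie groups are affine, for all left-invariant distances that induce the topology. We determine all the connected Lie groups on which every isometry between two such distances is affine. They form three families: the groups without non-trivial compact quotients, the central extensions of contractible perfect groups by tori, and the solvable groups that pass an algebraic test on their real-shadow. We also remove the Lie assumption from the nilpotent theorem. Namely, isometries are affine within a class of connected locally compact groups that contains all the nilpotent ones, all those without non-trivial compact quotients, and every completely solvable Lie group for which the conclusion can hold.
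\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{metric group} is here a locally compact group together with a left-invariant distance that gives its topology. Isometries are understood to be surjective, and an isometry is \emph{affine} if it becomes a group isomorphism after a left translation. Kivioja and Le Donne \cite[Theorem 1.2]{KL} showed that all isometries between connected nilpotent metric Lie groups are affine. Our purpose is to find how far this conclusion extends.

A connected solvable Lie group, simply connected or not, is \emph{completely solvable} if every operator $\ad X$ has only real eigenvalues. We say that such a group \emph{has an Iwasawa factor} if its Lie algebra is isomorphic to a subalgebra of the form
\begin{equation}\label{eq:iwasawa}
\mf i\ltimes\mf r\subseteq\mf s\ltimes\mf r .
\end{equation}
Here $\mf s$ is a non-compact simple Lie algebra acting by derivations on a Lie algebra $\mf r$, possibly zero, and $\mf i=\mf a\oplus\mf n$ is the solvable part of an Iwasawa decomposition of $\mf s$. Since $\mf a$ acts on $\mf r$ with trace zero, unimodular groups have no Iwasawa factors.

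\begin{thm}\label{thm:affine}
Let $G_1$ and $G_2$ be connected metric groups. Suppose that each of them has one of the following two properties:
\begin{itemize}
\item[(i)] it has no non-trivial compact quotient;
\item[(ii)] its quotient by some compact central subgroup is a completely solvable Lie group without Iwasawa factors.
\end{itemize}
Then every isometry from $G_1$ to $G_2$ is affine.
\end{thm}

\begin{corollary}\label{cor:nilpotent}
Every isometry between connected locally compact nilpotent metric groups is affine.
\end{corollary}

The corollary applies to groups that are neither locally connected nor finite-dimensional, such as infinite products of solenoids.

For Lie groups we obtain a necessary and sufficient condition. Call a connected Lie group $G$ \emph{rigid} if every isometry $(G,d_1)\to(G,d_2)$ is affine, whenever $d_1$ and $d_2$ make $G$ a metric group. To state the condition we recall a construction. If $G$ is solvable, the identity component of the Zariski closure of $\Ad(G)$ is a group of automorphisms of $G$. It splits as $E\rtimes T$, where $E$ is triangular over $\R$ and $T$ is a torus (tori are always compact). Let $\varphi(x)$ be the $T$-component of $\Ad_x$. The product
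\begin{equation}\label{eq:shadow}
x* y:=x\cdot\varphi(x)^{-1}(y)
\end{equation}
turns the manifold $G$ into a completely solvable group $B$ with $T\subseteq\Aut(B)$, known as the real-shadow of $G$. We call the pair $(B,T)$ a \emph{shadow} of $G$. It is unique up to automorphisms of $G$, see Section~\ref{sec:shadows}. The following is our main result.

\begin{thm}\label{thm:main}
A connected Lie group $G$ is rigid if and only if one of the following holds.
\begin{itemize}
\item[(a)] $G$ has no non-trivial compact quotient.
\item[(b)] $G$ has a central torus $Z$ such that $G/Z$ is contractible and perfect.
\item[(c)] $G$ is solvable and its shadow $(B,T)$ has these two properties: $B$ has no Iwasawa factors, and the centralizer of $T$ and the normalizer of $C$ in $\Aut(B)$ consist of automorphisms of $G$. Here $C$ is any maximal compact subgroup of the identity component $\Aut(B)^\circ$ that contains $T$.
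\end{itemize}
Every other connected Lie group has a non-affine isometry between two left-invariant Riemannian distances.
\end{thm}

Two special cases are worth recording.
\begin{itemize}
\item[{[\ref{thm:main}.i]}] A completely solvable group is rigid if and only if it has no Iwasawa factors.
\item[{[\ref{thm:main}.ii]}] A simply connected non-solvable group is rigid if and only if it is perfect and its Levi subalgebra has no compact simple factor.
\end{itemize}
Condition (c) does not reduce to the case [\ref{thm:main}.i]. In Section~\ref{sec:examples} we give a rigid solvable group that is not completely solvable. We also show there that no further solvable Lie group can be admitted in Theorem~\ref{thm:affine}.

Several parts of these statements have predecessors. The Riemannian nilpotent case is due to Wolf and Wilson \cite{Wolf,Wilson}, and \cite{KL} reduces general distances on Lie groups to Riemannian ones. Gordon \cite{Gordon} proved that a perfect transitive group without compact Levi factors is normal in the connected isometry group. For perfect Lie groups this is essentially the sufficiency of (a). Gordon and Wilson \cite{GW} proved that Riemannian self-isometries of simply connected unimodular completely solvable groups are affine. The splitting \eqref{eq:iwasawa} comes from their description of the isometry groups of solvmanifolds, and it is used systematically in \cite{GJ,GJ2}. The relation between isometries and real-shadows is developed in \cite{GW,Jablonski,CKLNO}. In particular, two simply connected solvable groups can be made isometric exactly when their real-shadows are isomorphic \cite{CKLNO}. Lemma~\ref{lem:recognize} and Proposition~\ref{prop:dichotomy} below are versions of this theory, which we prove directly and without assuming simple connectedness. To our knowledge, the classification in Theorem~\ref{thm:main} and the extension to non-Lie groups in Theorem~\ref{thm:affine} are new. We do not claim a classification outside Lie groups.

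The strategy is the following. An isometry places two groups inside one group of transformations, and it is affine exactly when the two subgroups coincide. We compare them by Poincar\'e recurrence on a Grassmannian, an idea taken from Furstenberg's proof of the Borel density theorem \cite{Furstenberg}. Theorem~\ref{thm:affine} then follows by Lie approximation. Its assumptions ensure that, in case (ii), the actions on the approximating manifolds remain free. This is done in Section~\ref{sec:affinity}, together with the sufficiency in Theorem~\ref{thm:main}. In Section~\ref{sec:sharpness} we construct non-affine isometries on all the remaining groups. The delicate point there is that an Iwasawa factor of $B$ can be made compatible with the torus $T$, see Lemma~\ref{lem:equivariant}.

\section{Isometry groups and shadows}

\subsection{Regular subgroups}\label{sec:regular}

Let $F\colon G_1\to G_2$ be an isometry between connected metric groups. After a translation we may assume that $F(1)=1$. We use $F$ to identify both groups with one metric space $M$ with base point $o$. Then $G_1$ and $G_2$, acting by left translations, are closed connected subgroups of $\Isom(M)$ that are simply transitive on $M$. Subgroups with these properties will be called \emph{regular}. The element $F(g)$ is the unique element of $G_2$ that agrees with $g$ at $o$. Hence, as in \cite[Lemma 3.1]{KL},
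\begin{equation}\label{eq:criterion}
F\text{ is an isomorphism}\iff G_1=G_2\text{ inside }\Isom(M).
\end{equation}

Let $L:=\Isom(M)^\circ$ and let $K$ be the stabilizer of $o$ in $L$. By the theorem of van Dantzig and van der Waerden, $L$ is locally compact and $K$ is compact, see \cite[Section 2]{CKLNO}. If $G_1$ is a Lie group, then so is $L$, see \cite[Proposition 2.2]{KL}. The multiplication $G_i\times K\to L$ is a homeomorphism, so $K$ is connected and $G_i$ is cocompact.

\subsection{Compact subgroups and algebraic hulls}

Lie algebras are denoted by the corresponding Gothic letters. We use two standard facts about a connected Lie group $H$, see \cite[Chapter XV]{Hochschild} and \cite[Chapter 14]{HN}.
\begin{itemize}
\item[(K1)] Every compact subgroup lies in a maximal one, and the maximal ones are connected and conjugate. If $C$ is one of them, there is a set $\Sigma\subseteq H$, homeomorphic to a Euclidean space and invariant under conjugation by $C$, such that the multiplication $\Sigma\times C\to H$ is a homeomorphism.
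\item[(K2)] If moreover $N$ is a closed connected normal subgroup, then $C\cap N$ and $CN/N$ are maximal compact subgroups of $N$ and $H/N$, respectively.
\end{itemize}

\begin{lemma}\label{lem:centralizer}
If two maximal compact subgroups $C,C'$ of a connected Lie group contain a subgroup $T$, then they are conjugate by an element that centralizes $T$.
\end{lemma}
\begin{proof}
By (K1), $C'=gCg^{-1}$ with $g\in\Sigma$. For $t\in T$ we have $g^{-1}tg\in C$. Hence $tgt^{-1}\in gC\cap\Sigma=\{g\}$.
\end{proof}

\begin{lemma}\label{lem:torus}
Suppose that a compact connected Lie group $C$ equals $TH$, where $T$ is a torus and $H$ is a closed subgroup. Then $[C,C]\subseteq H$.
\end{lemma}
\begin{proof}
The torus $T$ has an open and closed orbit in the connected cover $C/H^\circ$ of $C/H$, so we may assume that $H$ is connected. Let bars denote images modulo the center of $C$. The manifold $\bar C/\bar H$ is homogeneous under a torus, so it is a torus. Its fundamental group is finite, because $\bar C$ is compact semisimple and $\bar H$ is connected. Thus $\bar C=\bar H$, and therefore $[C,C]=[H,H]$.
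\end{proof}

A connected Lie subgroup of $\mathrm{GL}_n(\R)$, or its Lie algebra, is \emph{triangular} if it is upper triangular in some real basis. A triangular group is closed and its exponential map is a diffeomorphism. In particular, it has neither non-trivial compact subgroups nor proper connected cocompact subgroups.

The \emph{hull} of a connected Lie subgroup of $\mathrm{GL}_n(\R)$ is the identity component, in the usual topology, of its Zariski closure. Hulls of triangular groups are triangular, and compact connected groups are their own hulls. We need the following facts, see \cite[\S7]{Borel} for the first two and \cite{Mostow,Vinberg} for the third.
\begin{itemize}
\item[(A1)] The derived algebra of a linear Lie algebra is algebraic, and it is also the derived algebra of the hull. A Lie algebra generated by algebraic subalgebras is algebraic.
\item[(A2)] If $Y$ has only real eigenvalues, every algebraic group that contains $\exp Y$ contains $\exp(\R Y)$.
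\item[(A3)] A hull $A$ has a largest normal triangular subgroup $E$. The maximal triangular subalgebras of $\Lie(A)$ have the form $\mf i\oplus\mf e$, where $\mf i$ is the solvable part of an Iwasawa decomposition of a Levi subalgebra. If the Levi subalgebras are compact or zero, then $A=E\rtimes C$ for every maximal compact subgroup $C$.
\end{itemize}
For a connected Lie group $H$, we write $A(H)$ for the hull of $\Ad(H)$. It is a normal subgroup of $\Aut(\mf h)$.

\begin{lemma}\label{lem:hull}
The elements of $A(H)$ are differentials of automorphisms of $H$. If a compact subgroup $T$ of $A(H)$ commutes with $\ad X$, where $X\in\mf h$, then $T$ fixes $X$.
\end{lemma}
\begin{proof}
For the first claim it suffices to show that $A(H)$ fixes each central element $\gamma$ of the universal cover of $H$. The center of a connected Lie group lies in the image of the exponential map \cite[Chapter XVI]{Hochschild}, so $\gamma=\exp Y$. Since $e^{\ad Y}=\id$, the operator $\ad Y$ is semisimple. Thus $\mf h=\mf h_0+[\mf h,\mf h]$, where $\mf h_0:=\ker\ad Y$. By (A1), $\Lie(A(H))$ is the sum of $\ad[\mf h,\mf h]$ and the algebraic hull of $\ad\mf h_0$. The first summand generates inner automorphisms, and the second annihilates $Y$. Hence $A(H)$ fixes $\gamma$.

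For the second claim, note that $A(H)$ fixes the center of $\mf h$ pointwise, because $\Ad(H)$ does. So $t\mapsto tX-X$ is a continuous homomorphism from $T$ to this center. It vanishes by compactness.
\end{proof}

\subsection{Shadows of solvable groups}\label{sec:shadows}

Let $G$ be a connected solvable Lie group. By (A3) and Lemma~\ref{lem:hull} we have $A(G)=E\rtimes T\subseteq\Aut(G)$, with $T$ a torus. The $T$-component $\varphi\colon G\to T$ of $\Ad$ is a homomorphism, and $\varphi\circ t=\varphi$ for all $t\in T$. Therefore $(x,t)\mapsto\varphi(x)t$ is a homomorphism $G\rtimes T\to T$. The map $x\mapsto(x,\varphi(x)^{-1})$ identifies $B=(G,*)$, as defined in \eqref{eq:shadow}, with its kernel. This kernel acts on $\mf g$ through $E$ and trivially on $(\mf g\rtimes\mf t)/\mf g$. So $B$ is a completely solvable group, on which $T$ acts by automorphisms. Since $xy=x*\varphi(x)(y)$, we have
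\begin{equation}\label{eq:inside}
G\subseteq B\rtimes T
\end{equation}
as groups of transformations of the common underlying manifold.

Any other choice of torus has the form $aTa^{-1}$ with $a\in A(G)$. The automorphism $a$ of $G$ then carries the first shadow isomorphically onto the second. Finally, $G$ is completely solvable exactly when $T$ is trivial, and in that case $B=G$.

\section{Affinity of isometries}\label{sec:affinity}

\subsection{Consequences of recurrence}

\begin{lemma}\label{lem:recurrence}
Let $P$ be a closed connected subgroup of a Lie group $H$, and let $X\in\mf h$ be such that $\ad X$ has only real eigenvalues. Let $\mu$ be a probability measure on $H/P$ that is invariant under $\exp(\R X)$. Then $\exp(\R X)$ normalizes $xPx^{-1}$ for every $xP$ in the support of $\mu$.
\end{lemma}
\begin{proof}
Push $\mu$ forward by the equivariant map $xP\mapsto\Ad_x\mf p$ into the projective space of $\Lambda^{\dim P}\mf h$. The eigenvalues of $X$ on this exterior power are real. By the Jordan normal form, each orbit of the flow in the projective space converges to a fixed point as $t\to+\infty$. By the Poincar\'e recurrence theorem almost every point is recurrent, and hence equal to its limit. Since the fixed points form a closed set, they contain the support.
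\end{proof}

A non-trivial connected solvable Lie group maps onto the circle, and a non-trivial compact connected Lie group maps onto the circle or onto a compact simple group. Hence a connected Lie group has no non-trivial compact quotient if and only if its commutator subgroup is dense and its Levi subalgebra has no compact simple factor. Such a group has no non-trivial solvable quotient.

\begin{lemma}\label{lem:unique}
Let $P_1,P_2$ be closed connected cocompact subgroups of a connected Lie group $H$. If neither has a non-trivial compact quotient, then $P_1=P_2$. In particular, $P_1$ is normal in $H$.
\end{lemma}
\begin{proof}
The modular functions of $P_1$ and of $H$ are trivial on $P_1$. By cocompactness the latter is bounded, hence trivial. So $H/P_1$ carries an $H$-invariant probability measure, which has full support.

Let $\mf s$ be a Levi subalgebra of $\mf p_2$. It has no compact factor, so it is generated by restricted root vectors, and these act nilpotently on $\mf h$. Let $N$ be the intersection of the normalizers of all the conjugates of $P_1$. This is a closed normal subgroup of $H$, and $\exp\mf s\subseteq N$ by Lemma~\ref{lem:recurrence}. Thus $P_2/(P_2\cap N)$ is solvable, hence trivial.

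We get a homomorphism from $P_2$ to the compact Lie group $N_H(P_1)/P_1$. It is trivial on $\exp\mf s$, so its image is solvable, and hence trivial. This shows that $P_2\subseteq P_1$, and we conclude by symmetry. For the last claim, take for $P_2$ a conjugate of $P_1$.
\end{proof}

\begin{lemma}\label{lem:recognize}
Let $B$ be a completely solvable group and let $C\subseteq\Aut(B)$ be a compact subgroup. Let $G$ be a solvable regular subgroup of $B\rtimes C$, acting on $B$, and let $T$ be the closure of its projection to $C$. If $G$ is identified with $B$ through the orbit of the identity, then $(B,T)$ is a shadow of $G$. In particular, if $G$ is completely solvable, then $G=B$ inside $B\rtimes C$.
\end{lemma}
\begin{proof}
The group $T$ is a torus, and $H:=B\rtimes T$ equals $GT$. Being solvable, $B$ preserves a probability measure on the compact space $H/G$. Every element of the ideal $\mf b$ acts on $\mf h$ with real eigenvalues. By Lemma~\ref{lem:recurrence}, $B$ normalizes a conjugate of $G$. Since $B$ is normal in $H$, it normalizes $G$. As $BG$ is dense in $H$, we get $H=G\rtimes T$. Under our identification $T$ acts on $G$ by conjugation, so $T\subseteq\Aut(G)$.

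Let $\varphi\colon G\to T$ be the projection. The element of $B$ identified with $x\in G$ is $x\varphi(x)^{-1}\in H$, so the product of $B$ is given by \eqref{eq:shadow}. It remains to check that $T$ is a maximal compact subgroup of $A(G)$ and that $\varphi$ is the $T$-component of $\Ad$.

Let $D\subseteq\Aut(\mf g)$ be the hull of $\Ad_H(B)|_{\mf g}$. It is triangular and normalized by $T$. For $x\in G$, the operator $\Ad_x$ on $\mf g$ lies in $D\varphi(x)$. By (A1), $A(G)\subseteq D\rtimes T$. Write $A(G)=E\rtimes T'$ as in (A3). Triangularizing $D\rtimes T$ over $\C$, we see that $D$ is the set of its elements with only positive eigenvalues. Hence $E\subseteq D$. Since $\varphi(G)$ is dense in $T$, the torus $T'$ projects onto $T$. So $T$ and $T'$ are both maximal compact subgroups of $D\rtimes T$, and they are conjugate in it. Since $A(G)$ is normal in $\Aut(\mf g)$, we conclude that $A(G)=E\rtimes T$. The inclusion $E\subseteq D$ shows that the $T$-component of $\Ad_x$ is $\varphi(x)$.
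\end{proof}

\subsection{The Iwasawa condition}

In the notation of \eqref{eq:iwasawa}, if $v$ is a vector in a finite-dimensional $\mf s$-module, then
\begin{equation}\label{eq:fixed}
\mf i\,v=0\quad\Longrightarrow\quad\mf s\,v=0 .
\end{equation}
Indeed, by the Iwasawa decomposition, $v$ has a compact orbit under the linear group generated by $\mf s$. So $v$ is fixed by all the one-parameter subgroups that are diagonalizable over $\R$, and these generate the group.

\begin{lemma}\label{lem:center}
The center of $\mf i\ltimes\mf r$ lies in $\mf r$ and is annihilated by $\mf s$. Consequently, a connected Lie group that is a central extension of a completely solvable group without Iwasawa factors is itself completely solvable without Iwasawa factors.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:fixed}, since $\mf i$ has trivial center. Hence the quotient of $\mf i\ltimes\mf r$ by a central ideal $\mf z$ is $\mf i\ltimes(\mf r/\mf z)$, which is again of the form \eqref{eq:iwasawa}. Central extensions preserve complete solvability, since they only add zero eigenvalues.
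\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $L$ be a connected Lie group acting effectively on $M=L/K$, with $K$ compact. Suppose that $L$ has a solvable regular subgroup $G$ whose shadow has no Iwasawa factors. Then:
\begin{enumerate}
\item the Levi subalgebras of $\mf l$ are compact or zero;
\item $M$ has the structure of a completely solvable group $B$, with identity the base point, such that $L\subseteq B\rtimes C$ for a compact connected subgroup $C\subseteq\Aut(B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write the hull of $\Ad_L(G)$ as $D\rtimes T\subseteq A(L)$, with $D$ triangular and $T$ a torus. By Lemma~\ref{lem:hull} we may form $\hat L:=L\rtimes T$ and the homomorphism
\[
\rho\colon\hat L\to A(L),\qquad\rho(x,t):=\Ad_x\circ\, t .
\]
We also write $\rho$ for its differential. Put $\hat B:=(G\rtimes T)\cap\rho^{-1}(D)$. Restriction to $\mf g$ maps $D\rtimes T$ onto $A(G)$, sending $D$ into the triangular factor and $T$ onto a maximal compact subgroup. By Section~\ref{sec:shadows}, $\hat B$ is therefore isomorphic to the real-shadow of $G$. Moreover $G\rtimes T=T\hat B$, so that
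\begin{equation}\label{eq:cocompact}
\hat L=KT\hat B .
\end{equation}

By (A1), each Levi subalgebra of $\Lie(A(L))$ is $\ad\mf s$ for a Levi subalgebra $\mf s$ of $\mf l$. So, by (A3), the triangular algebra $\rho(\hat{\mf b})$ lies in a triangular algebra $\ad\mf i\oplus\mf e$. Here $\mf e$ is an ideal of $\Lie(A(L))$, and $\mf i$ is the solvable Iwasawa part of such an $\mf s$. The subspace $\mf r:=\rho^{-1}(\mf e)$ is an ideal of $\hat{\mf l}$, and
\[
\hat{\mf b}\subseteq\mf p:=\rho^{-1}(\ad\mf i\oplus\mf e)=\mf i\ltimes\mf r .
\]
The triangular group with Lie algebra $\rho(\mf p)$ is closed and lies in $\rho(\hat L)$. By \eqref{eq:cocompact} it contains $\rho(\hat B)$ as a cocompact subgroup, so the two are equal. Hence $\mf p=\hat{\mf b}\oplus\mf z$ for some subspace $\mf z\subseteq\ker\rho\subseteq\mf r$.

An element $(X,\xi)\in\ker\rho$ centralizes $\mf l$. It also centralizes $\mf t$, by Lemma~\ref{lem:hull}, because $\ad X=-\xi$ commutes with $T$. Thus $\mf z$ is central in $\hat{\mf l}$, and
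\[
\hat{\mf b}\cong\mf p/\mf z=\mf i\ltimes(\mf r/\mf z)\subseteq\mf s\ltimes(\mf r/\mf z).
\]
Suppose that $\mf s=\mf s_1\oplus\mf s_2$ with $\mf s_1$ simple and non-compact. Then $\mf i=\mf i_1\oplus\mf i_2$ accordingly, and $\hat{\mf b}\cong\mf i_1\ltimes(\mf i_2\ltimes\mf r/\mf z)$ is of the form \eqref{eq:iwasawa}. This contradicts the assumption.

(2) By (1) and (A3), $A(L)=E\rtimes C_0$ with $C_0$ compact and $\Ad(K)\subseteq C_0$. Let $\pi$ be the projection to $C_0$ and let $C_1$ be the closure of $\pi(\Ad L)$. Since $L=GK$, the group $C_1$ is the product of $\Ad(K)$ and a torus, namely the closure of $\pi(\Ad G)$. Lemma~\ref{lem:torus} gives $C_1=\Ad(K)Z$, where $Z$ is the identity component of the center of $C_1$.

The group $K$ is connected, since $L$ is homeomorphic to $G\times K$. By Lemma~\ref{lem:hull}, $Z$ acts on $L$ and fixes $K$ pointwise. So $L\rtimes Z$ acts on $M$, with stabilizer $K\times Z$. Let $P$ be the kernel of the homomorphism
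\[
L\rtimes Z\to C_1,\qquad(x,z)\mapsto\pi(\Ad_x)z .
\]
This homomorphism maps $K\times Z$ onto $C_1$. Hence $P$ is transitive on $M$, and so is $P^\circ$, because $M$ is connected.

In the adjoint representation of $L\rtimes Z$, the group $P$ acts on $\mf l$ through $E$ and trivially on the quotient by $\mf l$. Thus $P^\circ$ is completely solvable. An element of $P\cap(K\times Z)$ acts with positive eigenvalues and lies in a compact group, so its adjoint action is trivial. It is therefore central, and since it fixes a point of $M$, it fixes all of $M$. Consequently the image $B$ of $P^\circ$ in the transformations of $M$ is completely solvable and simply transitive. It is normalized by the image $C$ of $K\times Z$, and the claim follows.
\end{proof}

\subsection{Proof of affinity for locally compact groups}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
We use the notation of Section~\ref{sec:regular} and verify \eqref{eq:criterion}. By the Gleason--Yamabe theorem \cite{MZ}, every neighborhood of the identity in $L$ contains a compact normal subgroup $W$ such that $L/W$ is a Lie group.

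Suppose first that both groups satisfy (i). Their images in $L/W$ are closed, connected, cocompact and without non-trivial compact quotients. Lemma~\ref{lem:unique} gives $G_1W=G_2W$. Since $W$ is arbitrarily small and the $G_i$ are closed, we get $G_1=G_2$.

Otherwise we may assume that $G_1$ satisfies (ii), with compact central subgroup $V$. Let $M_W:=L/KW$ be the manifold of $W$-orbits in $M$, and let $L_W$ be the quotient of $L$ that acts effectively on it. Then $L_W$ is a connected Lie group acting with compact stabilizers. The kernel of $L\to L_W$ is compact, so the images $\bar G_i$ of $G_i$ are closed.

The stabilizer in $G_1$ of the base point of $M_W$ is
\[
W_1:=\{g\in G_1:\ g o\in W o\}.
\]
This subgroup lies in any prescribed neighborhood of the identity, once $W$ is small enough. The Lie group $G_1/V$ has no small subgroups, so $W_1\subseteq V$ for small $W$. Then $W_1$ is central in the transitive group $G_1$, and therefore acts trivially on $M_W$. Thus $\bar G_1\cong G_1/W_1$ is a regular subgroup of $L_W$. By Lemma~\ref{lem:center} it is completely solvable without Iwasawa factors, so Proposition~\ref{prop:dichotomy} applies to $L_W$.

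We claim that $\bar G_1=\bar G_2$ for small $W$. If $G_2$ satisfies (ii), then $\bar G_2$ is regular and completely solvable as well. By Lemma~\ref{lem:recognize}, both groups equal the group $B$ of Proposition~\ref{prop:dichotomy}(2). If $G_2$ satisfies (i), then a Levi subalgebra of $\bar G_2$ has no compact simple factor, and by Proposition~\ref{prop:dichotomy}(1) it has no non-compact one. So $\bar G_2$ is solvable, hence trivial, and $M_W$ is a point. The claim holds in both cases.

Now let $g\in G_1$. Since $g$ and $F(g)$ agree at $o$, their images in the regular group $\bar G_1=\bar G_2$ are equal. That is, $gx\in WF(g)x$ for all $x\in M$. Letting $W$ shrink, we obtain $g=F(g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nilpotent}]
Let $G$ be connected, locally compact and nilpotent, and let $V$ be a compact normal subgroup with $G/V$ a Lie group. Compact subgroups of connected nilpotent Lie groups are central, see \cite[Section 3]{KL}. So $V$ is central in every Lie quotient of $G$, and hence in $G$, since these quotients separate points. The group $G/V$ is completely solvable and unimodular. Thus (ii) holds.
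\end{proof}

\subsection{Proof of rigidity of the three families}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm:main}]
Case (a) is contained in Theorem~\ref{thm:affine}. For the other two, let $F\colon(G,d_1)\to(G,d_2)$ be an isometry with $F(1)=1$. Let $G_1,G_2\subseteq L$ be the two copies of $G$ given by Section~\ref{sec:regular}.

\emph{Case} (b). Let $Z_i\subseteq G_i$ be the central torus and let $P_i$ be the closure of $[G_i,G_i]$. Since $G_i/Z_i$ is contractible, every compact subgroup of $G_i$ lies in $Z_i$. In particular, the Levi subalgebra has no compact simple factor. Since $G_i/Z_i$ is perfect, we have $G_i=P_iZ_i$, and so $[P_i,P_i]=[G_i,G_i]$ is dense in $P_i$. Thus $P_i$ is cocompact in $L$ and has no non-trivial compact quotient. By Lemma~\ref{lem:unique}, $P:=P_1=P_2$ is normal in $L$. It remains to show that $Z_1=Z_2$.

Both tori lie in the identity component $H$ of the centralizer of $P$. The ideal $\mf h\cap\mf p$ is central in $\mf h$. The quotient by it embeds in the Lie algebra of the compact group $L/P$, so it is the direct sum of a compact semisimple algebra and an abelian one. It follows that the radical of $\mf h$ is nilpotent, and that a Levi subalgebra is compact and, by complete reducibility, commutes with the radical. Hence $H$ has a compact connected normal subgroup $H_s$ with $H/H_s$ nilpotent. The images of $Z_1$ and $Z_2$ in $H/H_s$ are central. Therefore $U:=H_sZ_1Z_2$ is a compact connected group, and it commutes with $P$.

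The set $\{p\in P:\ po\in Uo\}$ is a compact subgroup of $P$, so it lies in $Z_1$. Given $u\in U$, write $uo=zpo$ with $z\in Z_1$ and $p\in P$. Then $po\in Uo$, so $p\in Z_1$. Hence $U=Z_1(U\cap K)$. By Lemma~\ref{lem:torus} the subgroup $U\cap K$ is normal in $U$, so it fixes $Uo=Z_1o$ pointwise. Since it commutes with $P$, it fixes $PZ_1o=M$ pointwise. Thus $U=Z_1$. In the same way $U=Z_2$, and so $G_1=G_2$.

\emph{Case} (c). Apply Proposition~\ref{prop:dichotomy} to $L$, and then Lemma~\ref{lem:recognize} to $G_1$ and to $G_2$. We obtain two shadows $(B_1,T_1)$ and $(B_2,T_2)$ of $G$ such that $F\colon B_1\to B_2$ is an isomorphism, and such that $FT_1F^{-1}$ and $T_2$ lie in one compact connected subgroup of $\Aut(B_2)$.

Choose $a_i\in\Aut(G)$ carrying $(B,T)$ to $(B_i,T_i)$, and put $\alpha:=a_2^{-1}Fa_1\in\Aut(B)$. Then $T$ and $\alpha T\alpha^{-1}$ lie in a maximal compact subgroup $C'$ of $\Aut(B)^\circ$. Lemma~\ref{lem:centralizer} gives elements $z,z'$ centralizing $T$ with
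\[
C'=zCz^{-1},\qquad\alpha^{-1}C'\alpha=z'Cz'^{-1}.
\]
So $z^{-1}\alpha z'$ normalizes $C$. By assumption $z$, $z'$ and $z^{-1}\alpha z'$ are automorphisms of $G$. Hence so are $\alpha$ and $F$.
\end{proof}

\section{Non-affine isometries and sharpness of the conditions}\label{sec:sharpness}

In this section we complete the proof of Theorem~\ref{thm:main}. Throughout, $G$ is a connected Lie group, and all the distances that we construct are Riemannian.

\subsection{Non-solvable groups}

\begin{lemma}\label{lem:transpose}
If a Levi subalgebra of $\mf g$ has a compact simple factor $\mf c$, then $G$ is not rigid.
\end{lemma}
\begin{proof}
Let $C$ be the compact connected subgroup with Lie algebra $\mf c$. View $\mf c$ as a quotient of $\mf g$, and let $H$ be the kernel of the action of $G$ on it. Then $G=HC$, and $H\cap C$ is the center of $C$. Give $G$ the left-invariant metric defined by an $\Ad(C)$-invariant scalar product with $\mf h\perp\mf c$. Its pull-back under the covering $H\times C\to G$, $(h,c)\mapsto hc$, is the product of a metric on $H$ and a bi-invariant metric on $C$.

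Let $\theta$ be a Chevalley involution of $C$, that is, an involutive automorphism inverting a maximal torus. The anti-automorphism $\tau(c):=\theta(c)^{-1}$ is an isometry of $C$ that fixes the center pointwise. So $\id\times\tau$ descends to an isometry $hc\mapsto h\tau(c)$ of $G$. This isometry fixes the identity, and its restriction to $C$ is not a homomorphism.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $\psi\colon G\to G$ be a continuous homomorphism with abelian image, such that $\Ad(\psi(G))$ is relatively compact. Suppose that $F(x):=x\psi(x)$ is a diffeomorphism, which is the case if $\psi\circ\psi$ is trivial. If $\psi(G)$ is not central, then $G$ is not rigid.
\end{lemma}
\begin{proof}
If $\psi\circ\psi$ is trivial, the inverse of $F$ is $x\mapsto x\psi(x)^{-1}$. In general we have
\[
F(gx)=gF(x)\psi(g).
\]
Choose a left-invariant Riemannian distance $d_2$ that is also invariant under right translations by $\psi(G)$. The formula shows that $d_1:=F^*d_2$ is left-invariant. It also shows that $F$ is a homomorphism only if $\psi(G)$ is central.
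\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:main} for non-solvable groups]
Assume that $G$ is not solvable, that (a) fails, and that neither of the two lemmas provides a non-affine isometry. We prove (b). Let $G'$ be the closure of $[G,G]$. By Lemma~\ref{lem:transpose} a Levi subalgebra $\mf s\neq0$ has no compact factor. Since (a) fails, $G/G'$ is non-trivial.

Take $X\neq0$ in the compact part of a Cartan decomposition of $\mf s$. Then $\exp(\R X)$ is a non-central subgroup of $G'$. Its adjoint image is relatively compact, because connected linear semisimple groups have finite center. If there were a surjective continuous homomorphism $\chi\colon G\to\R$, then Lemma~\ref{lem:shear} would apply to $\psi(x):=\exp(\chi(x)X)$. Hence $G/G'$ is a non-trivial torus.

Every circle subgroup of $G'$ is thus the image of a homomorphism $\psi\colon G\to G$, and $\psi\circ\psi$ is trivial. By Lemma~\ref{lem:shear}, all these circles are central in $G$. Let $Z$ be a maximal compact subgroup of $G$. By (K1) and (K2), $G=G'Z$ and $Z\cap G'$ is connected. So $Z\cap G'$ is generated by circles, and it is central. Hence $Z$ is nilpotent, and therefore a torus.

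Write $Z=(Z\cap G')\times Z_1$ with $Z_1$ a subtorus. Then $G=G'\rtimes Z_1$. Let $\chi\colon G\to Z_1$ be the projection and put $\psi(x):=\chi(x)^{-2}$. The map $x\mapsto x\psi(x)$ is an involution, so Lemma~\ref{lem:shear} shows that $Z_1$ is central too.

We have proved that $Z$ is a central torus. By (K1) the group $G/Z$ is contractible. Its commutator subgroup is dense, since $G=G'Z$, and it is closed, since $G/Z$ is simply connected. This is (b).
\end{proof}

\subsection{Solvable groups}

Let $\mf b=\mf i\ltimes\mf r$ be a completely solvable Lie algebra of the form \eqref{eq:iwasawa}. Let $S\subseteq\Aut(\mf s\ltimes\mf r)$ be the connected subgroup with Lie algebra $\ad\mf s$. It is linear, so in its Iwasawa decomposition $S=K_SI$ the group $K_S$ is compact. Let $K_0$ be the identity component of the centralizer of $\mf a$ in $K_S$. Let $Q$ be the identity component of the group of automorphisms of $\mf r$ that commute with $\mf s$, extended by the identity on $\mf s$. Fix a maximal compact subgroup $C_Q$ of $Q$. The groups $K_0$ and $Q$ commute and preserve $\mf b$.

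We shall use the main theorem of Gordon and Jablonski \cite{GJ}: if $g$ is a left-invariant Einstein metric of negative Ricci curvature on a solvable Lie group, then for every left-invariant Riemannian metric $h$ there is an automorphism $\beta$ with $\Isom(h)\subseteq\Isom(\beta^*g)$.

\begin{lemma}\label{lem:equivariant}
The image of $K_0\times C_Q$ is a maximal compact subgroup of $\Aut(\mf b)^\circ$.
\end{lemma}
\begin{proof}
We first show that every $\delta\in\Der(\mf b)$ preserves $\mf r$. The map $\mf r\to\mf b/\mf r=\mf i$ induced by $\delta$ is $\mf i$-equivariant. Decompose $\mf r$ into irreducible $\mf s$-modules. A trivial summand is sent to the center of $\mf i$, which is zero. Take $Y\in\mf a$ with positive eigenvalues on $\mf n$. A non-trivial summand is generated, under $\mf n$, by the eigenspace of the least eigenvalue of $Y$. This eigenvalue is negative, while $\ad Y$ has no negative eigenvalue on $\mf i$. So this summand is also sent to zero.

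We thus have a homomorphism $\Aut(\mf b)^\circ\to\Aut(\mf i)$. Let $H$ be the identity component of its kernel. We bound the dimensions of the compact subgroups of $H$ and of $\Aut(\mf i)$.

Consider
\[
\mf j:=\{\delta\in\Der(\mf b):\ \delta\mf b\subseteq\mf r,\ \ \delta|_{\mf r}\text{ is an inner derivation of }\mf r\}.
\]
This is an ideal of $\mf h$, and it is triangular because $\mf r$ is completely solvable. Let $J$ be the corresponding group. For $\delta\in\mf h$ and $X\in\mf i$ we have $[\delta,\ad X]=\ad(\delta X)$ with $\delta X\in\mf r$. So the class of $\delta|_{\mf r}$ in the $\mf s$-module $\Der(\mf r)/\ad\mf r$ is annihilated by $\mf i$, and hence by $\mf s$, according to \eqref{eq:fixed}. By complete reducibility, this class contains a derivation that commutes with $\mf s$. Therefore $\mf h=\mf q+\mf j$ and $H/J\cong Q/(Q\cap J)$. The group $Q\cap J$ is connected by (A2). By (K2), the image of $C_Q$ is a maximal compact subgroup of $H/J$. Since $J$ has no non-trivial compact subgroups, every compact subgroup of $H$ has dimension at most $\dim C_Q$.

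Next, a compact connected subgroup of $\Aut(\mf i)=\Aut(I)$ preserves some left-invariant metric $h$ on $I$. Apply the theorem of Gordon and Jablonski with the symmetric metric $g$ on $I=S/K_S$. After a conjugation, our subgroup lies in $\Isom(g)^\circ$, which is the adjoint group of $S$. It fixes the base point and normalizes $I$, so it lies in the image of $K_0$. Its dimension is therefore at most $\dim K_0$.

Hence every compact subgroup of $\Aut(\mf b)^\circ$ has dimension at most $\dim K_0+\dim C_Q$. The image of $K_0\times C_Q$ attains this bound. Indeed, $\mf k_0$ acts faithfully on $\mf i$, through the isotropy representation of $S/K_S$, while $Q$ acts trivially on $\mf i$ and faithfully on $\mf r$. We conclude by (K1).
\end{proof}

\begin{proposition}\label{prop:iwasawa}
Let $G$ be solvable with shadow $(B,T)$. If $B$ has an Iwasawa factor, then some left-invariant Riemannian metric on $G$ has a non-affine self-isometry.
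\end{proposition}
\begin{proof}
We move the splitting $\mf b=\mf i\ltimes\mf r$ by an automorphism of $\mf b$ so that $T$ lies in the image of $K_0\times C_Q$. This is possible by Lemma~\ref{lem:equivariant} and (K1).

Write $B=(R\rtimes I)/\Gamma$, with $R$ simply connected and $\Gamma$ discrete and central. The exponential map of $R\rtimes I$ is bijective, so its center is the exponential of the center of $\mf b$. By Lemma~\ref{lem:center}, $\Gamma$ lies in $R$ and is fixed pointwise by $S$. The connected group $T$ preserves $\Gamma$, so it also fixes it pointwise. Hence $T$ lies in the image of $K_0\times C'$, where $C'$ is the pointwise stabilizer of $\Gamma$ in $C_Q$.

Put $H:=(R/\Gamma)\rtimes(S\times C')$. Its subgroup $B=(R/\Gamma)\rtimes I$ is simply transitive on $H/(K_S\times C')$. When this space is identified with $B$, the group $K_0\times C'$ acts by the given automorphisms. An $H$-invariant Riemannian metric is therefore invariant under $B\rtimes T$. By \eqref{eq:inside} it is a left-invariant metric on $G$.

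The Lie algebra of its isometry group contains the non-compact simple algebra $\mf s$. If all the self-isometries were affine, then $G$ would be a normal solvable subgroup of the isometry group with compact quotient. These two facts are incompatible.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm:main} for solvable groups]
Suppose that $G$ is solvable and that (c) fails. If $B$ has an Iwasawa factor, we apply Proposition~\ref{prop:iwasawa}. Otherwise there is $\alpha\in\Aut(B)$ that centralizes $T$ or normalizes $C$, and that is not an automorphism of $G$. In both cases $T\subseteq\alpha^{-1}C\alpha$. Let $d_2$ be a Riemannian distance invariant under $B\rtimes C$. Then $d_1:=\alpha^*d_2$ is invariant under $B\rtimes\alpha^{-1}C\alpha$. By \eqref{eq:inside} both distances are left-invariant on $G$. The isometry $\alpha\colon(G,d_1)\to(G,d_2)$ fixes the identity and is not affine.
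\end{proof}

\subsection{Examples}\label{sec:examples}

Rigidity is not determined by the Lie algebra. By Theorem~\ref{thm:main}, the group $\widetilde{\SL}_2(\R)\times S^1$ is rigid, while $\widetilde{\SL}_2(\R)\times\R$ and $\SL_2(\R)\times S^1$ are not. In particular, a product of rigid groups need not be rigid.

Many non-unimodular groups are rigid. Let $G=N\rtimes\R$, where $N$ is simply connected and nilpotent and $\R$ acts through a derivation with positive real eigenvalues. Suppose that $\mf g=\mf i\ltimes\mf r$ as in \eqref{eq:iwasawa}, and take $Y\in\mf a$ in the positive Weyl chamber. All the eigenvalues of $\ad Y$ on $\mf g$ are then positive, except for a simple zero that occurs in $\mf a$. Since $\ad Y$ has trace zero on $\mf r$, we get $\mf r=0$. So $G$ is rigid unless it is the Iwasawa group of a rank-one symmetric space.

We now give a rigid solvable group that is not completely solvable. For $w\in\C$ put $\lambda_1(w):=\operatorname{Re}w$, $\lambda_2(w):=2\operatorname{Im}w$ and $\lambda_3:=-\lambda_1-\lambda_2$. Let $\mf b:=(\C^2\oplus\R^3)\rtimes\C$ be the real Lie algebra in which $w$ acts on the abelian ideal by
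\[
(z_1,z_2,v_1,v_2,v_3)\mapsto\bigl(wz_2,\,0,\,\lambda_1(w)v_1,\,\lambda_2(w)v_2,\,\lambda_3(w)v_3\bigr).
\]
The simply connected group $B$ is completely solvable and unimodular. Let the circle $T$ act on $B$ by scalar multiplication on $\C^2$, let $\varphi\colon B\to T$ be the homomorphism $e^{\mathrm i\operatorname{Re}w}$, and let $G\subseteq B\rtimes T$ be the graph of $\varphi$. By Lemma~\ref{lem:recognize}, $(B,T)$ is a shadow of $G$.

An automorphism $\alpha$ of $\mf b$ preserves the nilradical $\C^2\oplus\R^3$, its generalized zero weight space $\C^2$, and the $z_1$-plane $[\mf b,\C^2]$. So it induces real-linear maps $\alpha_0,\alpha_1,\alpha_2$ of the planes of $w,z_1,z_2$, with
\[
\alpha_1(wz)=\alpha_0(w)\,\alpha_2(z).
\]
Taking determinants in $z$, we see that $\alpha_0$ is a similarity. It permutes the weights $\lambda_j$, whose lengths $1,2,\sqrt5$ are distinct. Hence $\alpha_0=\id$, so that $\varphi\circ\alpha=\varphi$. Moreover $\alpha_1=\alpha_2$ is a complex scalar, and $\alpha$ preserves the three real weight lines. We obtain a homomorphism $\Aut(B)\to\C^*\times(\R^*)^3$ with unipotent kernel. It follows that $C=T$ and that the normalizer of $T$ centralizes $T$. An automorphism of $B$ that centralizes $T$ and preserves $\varphi$ is an automorphism of $G$. Thus (c) holds, and $G$ is rigid.

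Finally, the class in Theorem~\ref{thm:affine} cannot be enlarged by any connected solvable Lie group $G$, not even by a rigid one. Let $(B,T)$ be a shadow of $G$. If $B$ has an Iwasawa factor, Proposition~\ref{prop:iwasawa} gives a non-affine self-isometry of $G$. Otherwise $B$ satisfies (ii), and a $(B\rtimes T)$-invariant Riemannian distance makes the identity map $G\to B$ an isometry. This map is affine only if $G=B$.

\end{document}
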